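# A short proof of Molev's highest vector theorem for elementary Yangian modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Molev's *Yangians and transvector algebras* identifies the Yangian module carried by a multiplicity space for $\mathfrak{gl}_m\subset\mathfrak{gl}_{m+n}$. The module is irreducible, its highest vector is an explicit product of lowering operators, and its highest weight is given by a closed formula. We prove all of this from the branching rule and the basic properties of quantum minors. The two difficult points, irreducibility and the nonvanishing of the vector, each reduce to comparing the roots of two polynomials. We also give short proofs of the quantum Sylvester theorem and of the formulas for the homomorphism to the transvector algebra.

## 1. Statement and background

### Notation

A *Yangian matrix* is a square matrix $X(u)=u^d(1+O(u^{-1}))$ of Laurent series over a complex algebra such that

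$$RX_1X_2=X_2X_1R,\qquad X_1=X(u)\otimes1,\quad X_2=1\otimes X(z),\quad R=u-z-P, \tag{1}$$

where $P$ is the flip. Principal submatrices and shifts $X(u+c)$ of Yangian matrices are Yangian matrices. The Yangian $Y(n)$ is generated by the coefficients of the universal $n\times n$ Yangian matrix $(t_{ab}(u))$ with $d=0$.

For sequences $I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_r)$, the *quantum minor* is

$$X^I_J(u)=\sum_{\sigma\in S_r}\operatorname{sgn}\sigma\;X_{i_{\sigma(1)}j_1}(u)\cdots X_{i_{\sigma(r)}j_r}(u-r+1). \tag{2}$$

We use two standard facts [9, §2], [8, Chapter 1]. First, the minor is alternating in $I$ and in $J$, and

$$X^I_J(u)=\sum_{\sigma\in S_r}\operatorname{sgn}\sigma\;X_{i_rj_{\sigma(r)}}(u-r+1)\cdots X_{i_1j_{\sigma(1)}}(u). \tag{3}$$

Second, the full minor $\operatorname{qdet}X(u)$ commutes with all entries of $X(z)$. The empty minor is $1$.

Let $N=m+n$ and $U=U(\mathfrak{gl}_N)$. Embed $\mathfrak{gl}_k$ in the upper left corner, and let $\mathfrak n_\pm$ be the strictly upper and lower triangular subalgebras of $\mathfrak{gl}_m$. The matrix $u+E=(u\delta_{ij}+E_{ij})$ is a Yangian matrix over $U$. Put

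$$T_{ab}(u)=(u+E)^{1\dots m,\,a}_{1\dots m,\,b}\in U[u]\qquad(m<a,b\le N).$$

Let $L(\lambda)$ be the irreducible $\mathfrak{gl}_N$-module with highest weight $\lambda$ and highest vector $\xi$. As in [6], we take $\lambda$ to be a partition; adding a constant to all the $E_{ii}$ only shifts $u$ in $T_{ab}(u)$. Assume that

$$V_\mu=\{y\in L(\lambda):\ \mathfrak n_+y=0,\ \ E_{ii}y=\mu_iy\ \text{ for } i\le m\}$$

is nonzero. Then $\mu\subset\lambda$ is a partition, and the columns of $\lambda/\mu$ have height at most $n$.

Put $h_i=E_{ii}-i+1$. For $i\le m<a$, the classical lowering operator is

$$s_{ai}=\sum_{r\ge0}\ \sum_{i<i_1<\dots<i_r\le m}E_{i_1i}E_{i_2i_1}\cdots E_{ai_r}\prod_{\substack{i<j\le m\\ j\ne i_1,\dots,i_r}}(h_i-h_j),$$

where the monomial for $r=0$ is $E_{ai}$. Its basic property is that it preserves $\mathfrak n_+$-invariant vectors [7, §2.1]. Apart from this, we use only that it has the weight of $E_{ai}$ and that

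$$s_{ai}\in E_{ai}\prod_{i<j\le m}(h_i-h_j)+\mathfrak n_-U. \tag{4}$$

For a cell $\alpha\in\lambda/\mu$, let $r(\alpha)$ be its row, and let $l(\alpha)$ be one plus the number of cells below it. Set

$$\zeta_\mu=\prod_{\alpha\in\lambda/\mu,\ r(\alpha)\le m}s_{m+l(\alpha),\,r(\alpha)}\ \xi ,$$

with the factors ordered by reading the rows from left to right, starting with the top row.

**Theorem 1** (Molev [6, Theorem 4.2]). *The assignment*

$$t_{ab}(u)\mapsto \frac{T_{m+a,m+b}(u)}{u(u-1)\cdots(u-m)}$$

*makes $V_\mu$ an irreducible $Y(n)$-module. The vector $\zeta_\mu$ is a nonzero element of $V_\mu$, it is killed by $t_{ab}(u)$ for $a<b$, and*

$$t_{aa}(u)\,\zeta_\mu=\prod_{i=1}^{m+1}\frac{u+\nu_a^{(i)}-i+1}{u-i+1}\ \zeta_\mu .$$

*Here $\nu_a^{(i)}$ is the middle one of $\mu_{i-1},\mu_i,\lambda_{a+i-1}$, with $\mu_0=\infty$ and $\mu_{m+1}=0$.*

### Previous proofs

In [6], the action comes from a quantum Sylvester theorem, proved using general commutation relations between minors and a residue computation for a fused $R$-matrix. Irreducibility comes from the centralizer theorem. The assertions about $\zeta_\mu$ are proved by a double induction on three simultaneous statements, using relations in the transvector algebra.

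Shorter routes to the action and the highest weight are known. They are due to Nazarov and Tarasov [11] and to Hopkins and Molev [3], who use observations of Brundan and Kleshchev [1]; see also [8]. These treatments use the complementary minor identity and describe the highest vector as a Gelfand–Tsetlin vector.

Each proof of irreducibility that I know uses one of three substantial inputs:

- Olshanski's description of $U^{\mathfrak{gl}_m}$, which rests on invariant theory [12, 11, 6];
- explicit Gelfand–Tsetlin matrix elements, as in [4];
- the irreducibility theorem for the Drinfeld functor [5].

### What is new

The statements are Molev's. The proof below needs none of these three inputs, no complementary minor identity, and no relations between raising and lowering operators. Its new steps are two divisibility arguments.

1. **Irreducibility.** In any nonzero submodule, a Gelfand–Tsetlin vector with the smallest sum of tableau entries has Capelli eigenvalues satisfying $q_k(u)\mid q_{k+1}(u)q_{k-1}(u-1)$. Only one tableau satisfies these conditions.
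2. **Nonvanishing.** If a lowering step in $\zeta_\mu$ gave zero, a component of the highest weight would have a linear factor that it does not have.

The other ingredients adapt known ideas. Inverting a corner of the inverse matrix is used in [11, 1]. Sylvester's identity is derived from Schur complements, for Manin matrices, in [2]. Reading the highest weight from Capelli determinants follows [11]. The $2\times2$ identity in Step 2 is used in [10] to compute matrix elements; we need only the fact that its terms are polynomials.

Sections 2 and 3 contain the whole proof of Theorem 1, including the Sylvester theorem [6, Theorem 1.3]. Section 4 is a supplement that proves the transvector formulas [6, Theorem 3.1]. The variant of Olshanski's projective limit theorem [6, Theorem 2.2] is neither used nor reproved.

## 2. Quantum minors

**Lemma 2.** *Let $X(u)$ be an $r\times r$ Yangian matrix acting on a module, and let $k\le r$. Suppose that $X_{ii}(u)y=f_i(u)y$ and $X_{ij}(u)y=0$ for all $i\le k$ and $j>i$, where the $f_i$ are scalar series. Then*

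$$\operatorname{qdet}X(u)\,y=f_1(u)f_2(u-1)\cdots f_k(u-k+1)\,X^{k+1\dots r}_{k+1\dots r}(u-k)\,y.$$

*Proof.* Apply the factors of (3) to $y$, starting from the right. A nonzero term must have $\sigma(1)=1$, then $\sigma(2)=2$, and so on up to $\sigma(k)=k$. ∎

**Proposition 3** (quantum Sylvester theorem). *Let $X(u)$ be an $N\times N$ Yangian matrix. Put $M=(1,\dots,m)$ and $Q(u)=X^M_M(u)$. Then the series $\widetilde X_{ab}(u)=X^{M,a}_{M,b}(u)$, for $a,b>m$, form a Yangian matrix. For sequences $I,J$ of length $r\ge1$ in $\{m+1,\dots,N\}$,*

$$\widetilde X^I_J(u)=X^{M,I}_{M,J}(u)\,Q(u-1)\cdots Q(u-r+1). \tag{5}$$

*Proof.* Write $X=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ with $A$ of size $m$, and let $S=D-CA^{-1}B$. Then $S^{-1}$ is the lower right block of $X^{-1}$. Relation (1) is equivalent to $X_1^{-1}X_2^{-1}R=RX_2^{-1}X_1^{-1}$, and this relation passes to principal submatrices of $X^{-1}$. Hence $S$ is a Yangian matrix.

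Next we perform column elimination. Take Grassmann variables $\theta_1,\dots,\theta_N$ that commute with the entries of $X$, and put $\psi_j(u)=\sum_i\theta_iX_{ij}(u)$. By (2), the coefficients of a product $\psi_{j}(u)\psi_{j'}(u-1)\cdots$ are quantum minors. So such a product vanishes if an index repeats. For $b>m$, put

$$\varphi_b(u)=\psi_b(u)-\sum_{j\le m}\psi_j(u)\,(A^{-1}B)_{jb}(u)=\sum_{a>m}\theta_aS_{ab}(u).$$

In the product

$$\psi_1(u)\cdots\psi_m(u-m+1)\ \psi_{j_1}(u-m)\cdots\psi_{j_r}(u-m-r+1),$$

replace the last $r$ factors by the corresponding $\varphi$'s, one at a time from right to left. The product does not change, since each correction term begins with a product of $\psi$'s with a repeated index. The $\varphi$'s do not involve $\theta_1,\dots,\theta_m$, so comparing coefficients gives

$$X^{M,I}_{M,J}(u)=Q(u)\,S^I_J(u-m). \tag{6}$$

In particular, $Q(u)=\operatorname{qdet}X(u)\,(\operatorname{qdet}S(u-m))^{-1}$. Both factors commute with the entries of $S(z)$, so $Q(u)$ does too. Also $Q(u)=\operatorname{qdet}A(u)$ commutes with $Q(z)$. Therefore $\widetilde X(u)=Q(u)S(u-m)$ is a Yangian matrix, with minors $Q(u)\cdots Q(u-r+1)S^I_J(u-m)$. Now (6) gives (5). ∎

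Taking $r=N-m$ and relabelling the indices gives [6, Theorem 1.3].

From now on $X(u)=u+E$. Since $[E_{ij},X_{kl}]=\delta_{jk}X_{il}-\delta_{il}X_{kj}$, the Leibniz rule gives

$$[E_{ij},X^I_J(u)]=X^{I[j\to i]}_J(u)-X^I_{J[i\to j]}(u) \tag{7}$$

for sequences $I,J$ without repetitions. The brackets denote replacement of an index, and a term is omitted if the index to be replaced is absent.

By (7), $T_{ab}(u)$ commutes with $\mathfrak{gl}_m$ and has the weight of $E_{ab}$. Together with Proposition 3, this shows that the assignment in Theorem 1 defines an action of $Y(n)$ on $V_\mu$.

## 3. Proof of Theorem 1

We use two classical facts about $\mathfrak{gl}_N$-modules.

First, $L(\lambda)$ has a positive definite Hermitian form with $E_{ij}^*=E_{ji}$. Taking adjoints turns (2) into (3) with $I$ and $J$ exchanged. So $T_{ab}(u)^*=T_{ba}(u)$, coefficient by coefficient.

Second, the branching rule says that the irreducible $\mathfrak{gl}_{k+1}$-module of highest weight $\kappa$ restricts to the multiplicity-free sum of the $\mathfrak{gl}_k$-modules of highest weights $\kappa'$ with $\kappa_i\ge\kappa'_i\ge\kappa_{i+1}$. Hence $V_\mu$ has a basis $v_\tau$ indexed by the interlacing chains

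$$\mu=\kappa^m\subset\kappa^{m+1}\subset\dots\subset\kappa^N=\lambda,$$

where $v_\tau$ lies in an irreducible $\mathfrak{gl}_k$-module of highest weight $\kappa^k$ for each $k$. Writing $k$ in the cells of $\kappa^k/\kappa^{k-1}$ identifies the chains with the semistandard tableaux $\tau$ of shape $\lambda/\mu$ with entries in $\{m+1,\dots,N\}$. For $k>m$, the eigenvalue of $E_{kk}$ on $v_\tau$ is the number of entries equal to $k$.

The Capelli determinant $Q_k(u)=X^{1\dots k}_{1\dots k}(u)$ is central in $U(\mathfrak{gl}_k)$. Evaluating it on a highest vector by Lemma 2, we get

$$Q_k(u)v_\tau=q_k(u)v_\tau,\qquad q_k(u)=\prod_{i=1}^k(u+x_{ki}),\qquad x_{ki}=\kappa^k_i-i+1. \tag{8}$$

The $x_{ki}$ strictly decrease in $i$, so the polynomials $q_m,\dots,q_N$ determine $\tau$.

### Step 1. The highest line

Let $\tau_0$ be the tableau in which every column reads $m+1,m+2,\dots$ from the top, and put $v=v_{\tau_0}$. The operator $H=\sum_{k>m}kE_{kk}$ acts on $v_\tau$ by the sum of the entries of $\tau$. The tableau $\tau_0$ is the unique one minimizing this sum. Therefore:

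$$\text{every vector of }V_\mu\text{ with the same }\mathfrak{gl}_N\text{-weight as }v\text{ is a multiple of }v. \tag{9}$$

The operator $T_{ab}(u)$ changes the eigenvalue of $H$ by $a-b$. Thus $T_{ab}(u)v=0$ for $a<b$, and $T_{m+a,m+a}(u)v=p_a(u)v$ for some polynomials $p_1,\dots,p_n$.

### Step 2. Irreducibility

Let $W\ne0$ be a submodule of $V_\mu$. Since $Q_m(u)$ acts on $V_\mu$ as a nonzero scalar polynomial, (5) shows that every minor $X^{M,I}_{M,J}(u)$ preserves $W$. These minors include $Q_{m+1},\dots,Q_N$, so $W$ is spanned by some of the $v_\tau$. Choose $v_\tau\in W$ with the smallest sum of entries. We claim that $\tau=\tau_0$.

Fix $m<k<N$. Apply Proposition 3 with $k-1$ in place of $m$ and $I=J=(k,k+1)$. Expanding the left side of (5) by (3) gives

$$\widetilde X_{k+1,k+1}(u-1)\,Q_k(u)-\widetilde X_{k+1,k}(u-1)\,\widetilde X_{k,k+1}(u)=Q_{k+1}(u)\,Q_{k-1}(u-1).$$

The minor $\widetilde X_{k,k+1}(u)=X^{1\dots k}_{1\dots k-1,\,k+1}(u)$ preserves $W$ and lowers the eigenvalue of $H$. So it kills $v_\tau$. All operators in the identity are polynomials in $u$, and applying it to $v_\tau$ yields

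$$q_k(u)\ \big|\ q_{k+1}(u)\,q_{k-1}(u-1).$$

Thus each $x_{ki}$ equals some $x_{k+1,r}$ or some $x_{k-1,r}-1$. Interlacing says that

$$x_{k+1,i}\ge x_{ki}>x_{k+1,i+1},\qquad x_{k-1,i-1}-1\ge x_{ki}>x_{k-1,i}-1,$$

where inequalities involving nonexistent terms are omitted. Hence, for each $i\le k$,

$$\kappa^k_i=\kappa^{k+1}_i,\qquad\text{or}\qquad i\ge2\ \text{ and }\ \kappa^k_i=\kappa^{k-1}_{i-1}.$$

Suppose that the cell $(i,j)$ of $\tau$ contains $k+1$. If $i\le k$, then $\kappa^k_i<j\le\kappa^{k+1}_i$. So the second alternative holds, and the cell $(i-1,j)$ lies outside $\kappa^{k-1}$. This is also true if $i=k+1$, because $\kappa^{k-1}$ has at most $k-1$ rows. Since columns strictly increase, the cell $(i-1,j)$ contains $k$.

So every entry $k+1>m+1$ lies directly below an entry $k$, which means that $\tau=\tau_0$.

Every nonzero submodule therefore contains $v$. The orthogonal complement of $W$ in $V_\mu$ is a submodule that does not contain $v$, so it is zero. Hence $W=V_\mu$.

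### Step 3. The highest weight

Now let the $q_k$ be the polynomials (8) for $\tau_0$. Apply (5) with $I=J=(m+1,\dots,m+a)$ to $v$, and use Lemma 2:

$$p_1(u)p_2(u-1)\cdots p_a(u-a+1)=q_{m+a}(u)\,q_m(u-1)\cdots q_m(u-a+1).$$

Solving successively for $p_1,p_2,\dots$ gives

$$p_a(u)=q_m(u)\,\frac{q_{m+a}(u+a-1)}{q_{m+a-1}(u+a-1)}.$$

Write $c(\alpha)=j-i$ for the content of a cell $\alpha=(i,j)$. Telescoping along rows gives

$$q_k(u)=u(u-1)\cdots(u-k+1)\prod_{\alpha\in\kappa^k}\frac{u+c(\alpha)+1}{u+c(\alpha)}.$$

The entries $m+a$ of $\tau_0$ lie $a-1$ cells below the tops of the columns of height at least $a$. Therefore

$$p_a(u)=(u-m)\,q_m(u)\prod_c\frac{u+c+1}{u+c}, \tag{10}$$

where $c$ runs over the contents of the top cells of these columns.

Column $j$ has its top cell in row $i$ and has height at least $a$ exactly when $\mu_i<j\le\mu_{i-1}$ and $j\le\lambda_{a+i-1}$. This is the range $\mu_i<j\le\nu^{(i)}_a$. Since $(u-m)q_m(u)=\prod_{i=1}^{m+1}(u+\mu_i-i+1)$, formula (10) telescopes to

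$$p_a(u)=\prod_{i=1}^{m+1}\bigl(u+\nu_a^{(i)}-i+1\bigr). \tag{11}$$

This is the asserted highest weight.

### Step 4. The vector $\zeta_\mu$ is a nonzero multiple of $v$

We use induction on the number of cells of $\lambda/\mu$ in the first $m$ rows. If there are none, then $\zeta_\mu=\xi$ and $v$ has weight $\lambda$, so the claim holds.

Otherwise, let $(k,\mu_k+1)$ be the first cell in the reading order. It is the top cell of a column of some height $l$, and $\mu_i=\lambda_i$ for $i<k$. Put $b=m+l$, and let $\mu^+$ be $\mu$ with this cell added. By definition, $\zeta_\mu=s_{bk}\zeta_{\mu^+}$.

For $i<k$ we have $E_{ib}v=0$, since the first $i$ coordinates of any weight of $L(\lambda)$ sum to at most $\lambda_1+\dots+\lambda_i$. We claim that

$$w:=E_{kb}v\ne0.$$

Suppose that $w=0$. Then Lemma 2 applies to $v$ and the first $k$ rows of the principal submatrix of $u+E$ on the indices $1,\dots,m,b$. It shows that $u+\mu_k-k+1$ divides $p_l(u)$. But $\nu_l^{(i)}\ge\nu_l^{(k)}>\mu_k$ for $i\le k$, while $\nu_l^{(i)}\le\mu_k$ for $i>k$. So $\nu_l^{(i)}-i\ne\mu_k-k$ for every $i$, contradicting (11). This proves the claim.

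For $i<j\le m$ we have $E_{ij}w=\delta_{jk}E_{ib}v=0$. Hence $w\in V_{\mu^+}$. Passing from $\mu$ to $\mu^+$ shortens one column from height $l$ to height $l-1$, so the minimal tableau loses one entry $b$. Thus $w$ has the weight of the highest line of $V_{\mu^+}$. By (9) and induction, $w$ and $\zeta_{\mu^+}$ are nonzero multiples of each other.

It follows that $\zeta_\mu=s_{bk}\zeta_{\mu^+}$ lies in $V_\mu$ and has the weight of $v$. By (9), it is a multiple of $v$. Finally, $v$ is orthogonal to $\mathfrak n_-L(\lambda)$, so (4) gives

$$\langle\zeta_\mu,v\rangle=\gamma\,\langle E_{bk}\zeta_{\mu^+},v\rangle=\gamma\,\langle\zeta_{\mu^+},w\rangle\ne0,\qquad \gamma=\prod_{k<j\le m}(\mu_k+1-\mu_j+j-k)>0 .$$

This proves Theorem 1. ∎

Formula (10) also gives [6, Corollary 4.3] at once. We have $p_a(u)/p_{a+1}(u)=P_a(u+1)/P_a(u)$, where the Drinfeld polynomial $P_a(u)=\prod(u+c)$ is the product over the contents of the top cells of the columns of height exactly $a$.

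## 4. Supplement: the homomorphism to the transvector algebra

This section is independent of Section 3. It derives both formulas of [6, Theorem 3.1] from the factorization of one block triangular determinant.

Let $K$ be the field of fractions of $\mathbb C[h_1,\dots,h_m]$. Let $U'$ be the corresponding localization of $U$, and put $\mathcal F=U'/U'\mathfrak n_+$. The transvector algebra $Z$ is the space of $\mathfrak n_+$-invariants of $\mathcal F$, with the product induced from $U'$. The extremal projector $p$ projects $\mathcal F$ onto $Z$ along $\mathfrak n_-\mathcal F$; see [7, §2.2]. For $i\le m<a$, one sets

$$s_{ai}=pE_{ai}\prod_{i<j\le m}(h_i-h_j),\qquad s_{ia}=pE_{ia}\prod_{j<i}(h_i-h_j).$$

By (4), the first element is the class of the lowering operator used above.

**Theorem 4** ([6, Theorem 3.1]). *For $a,b>m$, the following identities hold in $Z[u]$, with $i,j$ ranging over $1,\dots,m$:*

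$$\begin{aligned}
T_{ab}(u)&=(\delta_{ab}(u-m)+E_{ab})\prod_i(u+h_i)-\sum_i s_{ai}s_{ib}\prod_{j\ne i}\frac{u+h_j}{h_i-h_j}\\
&=(\delta_{ab}u+E_{ab})\prod_i(u+h_i-1)-\sum_i s_{ib}s_{ai}\prod_{j\ne i}\frac{u+h_j-1}{h_i-h_j}.
\end{aligned}$$

*Proof.* The right action of $K$ on $\mathcal F$ commutes with $U$, so we treat $K$ as the field of scalars. Write $\mu_i$ and $x_i=\mu_i-i+1$ for the scalars given by right multiplication by $E_{ii}$ and $h_i$. The class $\mathbf 1$ of $1$ is then a $\mathfrak{gl}_m$-highest vector of weight $\mu$.

Fix $i\le m$. We have a zero block: $X_{rj}(-\mu_i)\mathbf 1=0$ for $r\le i\le j\le m$. Moving a row into the rightmost factor of (3), or a column into the rightmost factor of (2), we obtain

$$\begin{aligned}
X^I_{i\dots m}(-\mu_i)\mathbf 1&=0\quad\text{if } I \text{ meets }\{1,\dots,i\},\\
X^{1\dots i}_J(-x_i)\mathbf 1&=0\quad\text{if } J \text{ meets }\{i,\dots,m\}.
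\end{aligned} \tag{12}$$

We first express $s_{ai}$ and $s_{ib}$ as minors, following the argument of [6, Proposition 4.1]. Put

$$F(u)=X^{i+1\dots m,\,a}_{i\dots m}(u),\qquad G(u)=X^{1\dots i}_{1\dots i-1,\,b}(u).$$

The vectors $F(-\mu_i)\mathbf 1$ and $G(-x_i)\mathbf 1$ lie in $Z$. Indeed, by (7), applying $E_{r,r+1}$ with $r<m$ produces only minors with a repeated index or minors covered by (12).

Expand $F$ by (2) and $G$ by (3). The leftmost factor lies in $\mathfrak n_-$ unless it is $E_{ai}$ or $E_{ib}$, respectively. By Lemma 2, modulo $\mathfrak n_-\mathcal F$ we have

$$\begin{aligned}
F(-\mu_i)\mathbf 1&\equiv(-1)^{m-i}E_{ai}X^{i+1\dots m}_{i+1\dots m}(-\mu_i-1)\mathbf 1=\prod_{j>i}(x_i-x_j)\,E_{ai}\mathbf 1,\\
G(-x_i)\mathbf 1&\equiv E_{ib}X^{1\dots i-1}_{1\dots i-1}(-x_i)\mathbf 1=\prod_{j<i}(x_j-x_i)\,E_{ib}\mathbf 1 .
\end{aligned}$$

Applying $p$ shows that $F(-E_{ii})$ represents $s_{ai}$ and that $G(-h_i)$ represents $(-1)^{i-1}s_{ib}$. Here coefficients stand to the left of the powers of the argument.

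Now order the columns of $T_{ab}(u)$ as $(1,\dots,i-1,b\mid i,\dots,m)$, which introduces the sign $(-1)^{m-i+1}$. Group the terms of (3) by the set of columns used in rows $1,\dots,i$. At $u=-x_i$, only one group survives, by (12). Likewise, group the terms of (2) by the set of rows used in columns $i,\dots,m$. At $u=1-x_i$, again only one group survives. Thus

$$\begin{aligned}
T_{ab}(-x_i)\mathbf 1&=(-1)^{m-i+1}F(-\mu_i-1)\,G(-x_i)\mathbf 1=(-1)^m s_{ai}s_{ib},\\
T_{ab}(1-x_i)\mathbf 1&=(-1)^{m-i+1}G(1-x_i)\,F(-\mu_i)\mathbf 1=(-1)^m s_{ib}s_{ai}.
\end{aligned}$$

The last equalities hold because $E_{ii}$ acts on $s_{ib}$ as $\mu_i+1$, and $h_i$ acts on $s_{ai}$ as $x_i-1$.

So each asserted formula holds at $m$ distinct values of $u$. In (2), only the identity permutation contributes to the coefficients of $u^{m+1}$ and $u^m$ in $T_{ab}(u)$. These coefficients are $\delta_{ab}$ and $E_{ab}+\delta_{ab}(\sum_ih_i-m)$, as in both formulas. In each case the difference of the two sides has degree less than $m$ and vanishes at $m$ points, so it is zero. ∎

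## References

1. J. Brundan and A. Kleshchev, *Parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$*, Comm. Math. Phys. 254 (2005); arXiv:math/0407011.
2. A. Chervov, G. Falqui and V. Rubtsov, *Algebraic properties of Manin matrices 1*, Adv. Appl. Math. 43 (2009); arXiv:0901.0235.
3. M. J. Hopkins and A. I. Molev, *A $q$-analogue of the centralizer construction and skew representations of the quantum affine algebra*, SIGMA 2 (2006), 092; arXiv:math/0606121.
4. K. Lu, *Gelfand–Tsetlin bases of representations for super Yangian and quantum affine superalgebra*, arXiv:2103.08758.
5. K. Lu and E. Mukhin, *Jacobi–Trudi identity and Drinfeld functor for super Yangian*, arXiv:2007.15573.
6. A. I. Molev, *Yangians and transvector algebras*, arXiv:math/9811115.
7. A. I. Molev, *Gelfand–Tsetlin bases for classical Lie algebras*, in Handbook of Algebra, vol. 4, Elsevier, 2006; arXiv:math/0211289.
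8. A. I. Molev, *Yangians and Classical Lie Algebras*, Math. Surveys Monogr. 143, AMS, 2007.
9. A. Molev, M. Nazarov and G. Olshanski, *Yangians and classical Lie algebras*, Russian Math. Surveys 51:2 (1996), 205–282.
10. M. Nazarov and V. Tarasov, *Yangians and Gelfand–Zetlin bases*, Publ. RIMS 30 (1994), 459–478.
11. M. Nazarov and V. Tarasov, *Representations of Yangians with Gelfand–Zetlin bases*, J. Reine Angew. Math. 496 (1998), 181–212.
12. G. I. Olshanski, *Representations of infinite-dimensional classical groups, limits of enveloping algebras, and Yangians*, Adv. Soviet Math. 2, AMS, 1991, 1–66.
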